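# Blow-up and global solvability for the KdV equation on a half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We integrate the KdV equation on a half-line with the boundary conditions $u|_{x=0}=a$, $u_{xx}|_{x=0}=b$ for all real $a,b$ and all compatible $H^2$ initial data. The lifespan is the first zero of an explicit Fredholm determinant. This gives a necessary and sufficient condition for global solvability. In particular, in the case $b=3a^2$, $a<0$ considered by Habibullin and Vil'danov, every solution blows up in finite time. All blow-up solutions have the same rate and the same rational profile. For every global solution, $u_x(0,t)$ tends to an explicit constant.

Mathematics Subject Classification: 35Q53, 35B44, 37K15.

Key words: integrable boundary conditions, Weyl function, Krein equation, blow-up.

## 1. Introduction

We study the problem
$$u_t=u_{xxx}-6uu_x,\qquad x>0,\ t>0,\tag{1}$$
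$$u(0,t)=a,\qquad u_{xx}(0,t)=b,\tag{2}$$
$$u(x,0)=u_0(x).\tag{3}$$
Here $a,b$ are arbitrary real constants, and $u_0\in H^2$ is real with $u_0(0)=a$. Function spaces and integrals in $x$ refer to $(0,\infty)$, and $\|\cdot\|$ is the $L^2$ norm. Put
$$v(t)=u_x(0,t),\quad \beta=b-3a^2,\quad P=u_{xx}-3u^2,\quad E(u)=\int(u_x^2+2u^3)\,dx,$$
$$p(\lambda)=4\lambda+2a,\quad r(\lambda)=4\lambda^2-2a\lambda+b-2a^2,\quad f=pr=16\lambda^3+4\beta\lambda+2ab-4a^3.$$

A *solution* on $[0,T)$ is a real function $u\in L^\infty_{\rm loc}([0,T);H^2)\cap C([0,T);H^1)$ such that $u(0,t)=a$ and
$$\int(u(x,t)-u_0)\varphi\,dx=-\int_0^t\Big(\int P\varphi_x\,dx+\beta\varphi(0)\Big)dt'\qquad\text{for all }\varphi\in H^1.\tag{4}$$
For smooth decreasing functions this is equivalent to (1)–(3). A solution is weakly continuous in $H^2$, so $v$ is continuous. The following local result is proved in Section 7.

**Proposition 1.** *There is a unique maximal solution, defined on an interval $[0,T_*)$. It satisfies*
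$$\|u(t)\|^2=\|u_0\|^2+\int_0^t(v^2-f(0))\,dt',\qquad E(u(t))=E(u_0)+\beta^2t.\tag{5}$$
*If $T_*<\infty$, then $\int_0^{T_*}v^2dt=\infty$.*

In place of the scattering matrix we use the Weyl function $m(\lambda,t)$ of the operator $-\partial_x^2+u(x,t)$. It evolves by the equation
$$m_t=p\,m^2-2v\,m+r,\tag{6}$$
whose coefficient $v$ is not among the data. The task is to determine $v$ and to decide how long it stays finite.

The conditions (2) are compatible with higher symmetries [1] and admit many exact solutions [2]. Habibullin integrated the case $a=b=0$ and proved global solvability there in the absence of discrete spectrum [4, 5]. Habibullin and Vil'danov [3] reduced the case $b=3a^2$, $a\le0$ to a Riemann problem on a curve of genus two. They did not prove that this problem is solvable, and they conjectured that $v$ has finite-gap behaviour as $t\to\infty$. Riemann–Hilbert formulations for related linearizable conditions are given in [6, 7].

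Two works are close to ours in method. For $a=b=0$, Sakhnovich [8] recovered $v$ from a Dirac system, assuming a bounded global solution whose Weyl function tends to the free one. He used the Herglotz property to exclude such solutions for certain explicit data, and he exhibited the blow-up solution (9) below. Ignatyev [9, 10] studied inhomogeneous conditions (2) and constructed a class of solutions by treating $pm$, up to an additive term, as a Weyl function in the variable $f(\lambda)$. We use both ideas. Our results need no assumption on $a$, $b$, the spectrum of $u_0$ or the long-time behaviour of $u$.

For large $|k|$ with $|\arg k|\le\pi$, let $\Lambda(k)$ be the root of $f(\Lambda)=-k^2$ with $\Lambda\sim-(k/4)^{2/3}$. Set
$$N(\lambda,t)=p(\lambda)m(\lambda,t),\qquad n(t,k)=\frac{N(\Lambda(k),t)}{k},$$
$$h(s)=\frac1{2\pi i}\int_\Gamma\big(n(0,k)-1\big)e^{2ks}dk.\tag{7}$$
Here $\Gamma$ is the upward oriented boundary of $\{|k|>k_1,\ |\arg k|<3\pi/4\}$, with $k_1$ large. The function $h$ depends only on $a,b,u_0$. Let $\mathcal H_t$ be the operator in $L^2(0,t)$ with kernel $h(|s-s'|)$, and let $D(t)=\det(1+\mathcal H_t)$ be its Fredholm determinant.

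**Theorem 1.** *The lifespan $T_*$ is the first positive zero of $D$, and $T_*=\infty$ if there is none. For $t<T_*$ one has $v(t)=g(t,t)$, where $g$ is the unique solution of*
$$g(t,s)+\int_0^th(|s-s'|)g(t,s')\,ds'=h(s),\qquad0\le s\le t.\tag{8}$$
*Moreover, $v^2=-(\log D)''$.*

Once $v$ is known, (6) reduces to a linear system, and $u$ is recovered from $m$ by the Gelfand–Levitan equation [14]. Thus (1)–(3) is solved by linear equations.

Let $L_D$ and $L_N$ be the Dirichlet and Neumann realizations of $-\partial_x^2+u_0$, and write $m(\lambda)=m(\lambda,0)$. For $b\le3a^2$ put $d=\sqrt{(3a^2-b)/12}$. The three cases of the next theorem cover the whole $(a,b)$-plane.

**Theorem 2.**

*(I) If $b\le\frac94\min(a,0)^2$, then $T_*=\infty$ if and only if*
$$L_N\ge\tfrac14\big(a-\sqrt{9a^2-4b}\big).$$

*(II) If $a>0$ and $0<b\le3a^2$, then $T_*=\infty$ if and only if $L_D\ge-d$ and*
$$m(\lambda)+(a/2-d)\,m'(\lambda)\le0\qquad\text{for all }\lambda<-d.$$

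*(III) If $b>3a^2$, or if $a<0$ and $b>\frac94a^2$, then $T_*<\infty$ for every $u_0$.*

For $a=b=0$ the problem has the rational solution
$$u=\tau^{-2/3}U(\tau^{-1/3}x),\qquad \tau=T_*-t,\qquad U(y)=\frac{6y(y^3-24)}{(y^3+12)^2}.\tag{9}$$
It describes every singularity, whatever $a$ and $b$ are.

**Theorem 3.** *If $T_*<\infty$, then as $\tau=T_*-t\to0$*
$$v(t)=-\tau^{-1}+O(\tau),\qquad\|u(t)\|^2=\tau^{-1}+O(1),$$
*and $\tau^{2/3}u(\tau^{1/3}\,\cdot\,,t)\to U$ strongly in $H^1$.*

**Theorem 4.** *Let $T_*=\infty$ and put $v_*=|a-2d|\sqrt{2(a+4d)}$. Then $v(t)\to\sigma v_*$ as $t\to\infty$, and $v-\sigma v_*\in L^2(0,\infty)$. Here $\sigma=1$ if case I holds and $\inf\operatorname{spec}L_N>\frac14(a-\sqrt{9a^2-4b})$. Otherwise $\sigma=-1$.*

These theorems answer the question raised in [3]. For $b=3a^2$, $a<0$ no solution reaches $t=\infty$, and for no $a,b$ does $v$ approach a nonconstant finite-gap function.

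## 2. The direct spectral problem

We recall some standard facts [14]. Let $q\in H^1$ be real. The Dirichlet and Neumann operators $L_D,L_N$ with potential $q$ have essential spectrum $[0,\infty)$. Write $\lambda=-\kappa^2$ with $\operatorname{Re}\kappa>0$. The Weyl solution and the Weyl function are
$$\psi=e^{-\kappa x}-(L_D-\lambda)^{-1}(qe^{-\kappa x}),\qquad m(\lambda)=\psi_x(0,\lambda).$$
The function $m$ determines $q$ and is meromorphic off $[0,\infty)$. Its poles and zeros there are the eigenvalues of $L_D$ and $L_N$ respectively. It has the form
$$m(\lambda)=\text{const}+\int\Big(\frac1{s-\lambda}-\frac s{1+s^2}\Big)d\mu(s),\tag{10}$$
where $\mu\ge0$ is supported on $\operatorname{spec}L_D$. On the negative axis $m'=\int\psi^2dx>0$ away from the poles.

For two potentials, integration of the derivative of the Wronskian gives
$$m_2-m_1=-\int(q_2-q_1)\psi_1\psi_2\,dx.\tag{11}$$
Hence weak convergence of potentials in $H^1$ implies convergence of $m$ at every nonreal $\lambda$. Taking $q_1=0$, we get
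$$\Big|m+\kappa+\int qe^{-2\kappa x}dx\Big|\le\frac{\|q\|_\infty^2}{2\operatorname{Re}\kappa\cdot\operatorname{dist}(\lambda,\operatorname{spec}L_D)}.\tag{12}$$
Two integrations by parts now give
$$m=-\kappa-\frac{q(0)}{2\kappa}-\frac{q'(0)}{4\kappa^2}+O(|\kappa|^{-5/2}).\tag{13}$$
This is uniform in closed subsectors of $\operatorname{Re}\kappa>0$ and on bounded subsets of $H^2$.

We also use the representation of complete Bernstein functions [15, Theorem 6.2]. Let $F$ be analytic off $[\lambda_0,\infty)$ and negative on $(-\infty,\lambda_0)$, with $\operatorname{Im}F\ge0$ in the upper half-plane $\mathbb C_+$. Then
$$-F(\lambda)=c_0+c_1z+\int_0^\infty\frac{z}{z+s}\,d\mu_F(s),\qquad z=\lambda_0-\lambda,\tag{14}$$
with $c_0,c_1,\mu_F\ge0$. It follows that
$$\arg(\lambda-\lambda_0)\le\arg F(\lambda)\le\pi\qquad\text{in }\mathbb C_+,\tag{15}$$
$$|F(\lambda)|\le C_\delta|F(\lambda_0-|z|)|\qquad\text{for }|\arg z|\le\pi-\delta.\tag{16}$$

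Now let $q=u(\cdot,t)$. By (4) and (11),
$$m_t=\beta+\int P\varphi_x\,dx,\qquad\varphi=\psi^2.$$
Since $\varphi_{xxx}=4(u-\lambda)\varphi_x+2u_x\varphi$, we have
$$P\varphi_x=\partial_x\big[u_x\varphi_x-(u+2\lambda)\varphi_{xx}+(u^2+4\lambda u-8\lambda^2)\varphi\big].$$
At $x=0$ one has $\varphi=1$, $\varphi_x=2m$ and $\varphi_{xx}=2m^2+2(a-\lambda)$. Substituting these values gives (6), and therefore
$$N_t=N^2-2vN+f(\lambda).\tag{17}$$

For $\lambda=\Lambda(k)$ we have $k=4\kappa^3+O(\kappa^{-1})$, while (13) gives $N=4\kappa^3+v+O(|\kappa|^{-1/2})$. Thus
$$n_t=k(n^2-1)-2vn,\qquad n=1+\frac{v(t)}k+O(|k|^{-7/6}).\tag{18}$$

## 3. Method of the Krein equation

Call a pair $(v,n)$ *admissible* on $[0,T)$ if $v$ is real and continuous and the following holds uniformly on compact time intervals: for large $|k|$ with $|\arg k|<\pi$, the function $n$ is analytic, is real for $k>0$, and satisfies (18). Section 2 shows that every solution produces an admissible pair. A second such pair will appear in Section 6.

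For an admissible pair define $h$ by (7). By (18), $h$ is real for $s>0$, analytic for $|\arg s|<\pi/4$, continuous up to $s=0$ and exponentially bounded. With the notation $\hat F(k)=\int_0^\infty F(s)e^{-2ks}ds$, we have
$$n_0(k):=n(0,k)=1+2\hat h(k).$$

The next two lemmas belong to Krein's theory of accelerants [11, 12]. We prove them in the form needed here, in which $n$ is known only for large $k$.

**Lemma 1.** *Let $(v,n)$ be admissible on $[0,T)$. Then for $t<T$ the operator $1+\mathcal H_t$ is positive definite, the solution of (8) satisfies $g(t,t)=v(t)$, and*
$$(\log D)'(t)=v(0)-\int_0^tv^2dt'.$$

*Proof.* The function $\rho=(n-1)/(n+1)$ satisfies
$$\rho_t=2k\rho-v(1-\rho^2).\tag{19}$$
Put $B=(n_0+1)\exp(-2kt-\int_0^tv\rho\,dt')$ and $A=\rho B$. Then
$$A_t=-vB,\qquad B_t=-2kB-vA,\tag{20}$$
and $A,B=O(e^{-2kt})$ as $k\to+\infty$.

Let $g_\pm$ be the continuous solutions of the Volterra equations
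$$g_\pm(t,s)=v(s)\mp\int_s^tv(t')g_\pm(t',t'-s)\,dt',\qquad0\le s\le t.\tag{21}$$
Put $g^*_\pm(t,s)=g_\pm(t,t-s)$, and extend all these functions by zero for $s>t$. Differentiation shows that
$$A_\pm=1\mp\hat g_\pm,\qquad B_\pm(k)=\pm e^{-2kt}A_\pm(-k)=\pm e^{-2kt}-\widehat{g^*_\pm}$$
solve (20) with initial values $(1,\pm1)$. Hence $A=n_0A_+-A_-$ and $B=n_0B_+-B_-$.

It follows that $A$ and $B-(n_0+1)e^{-2kt}$ are the transforms of
$$2h-g_+-g_--2h*g_+\qquad\text{and}\qquad g_-^*-g_+^*-2h*g_+^*.$$
A function whose transform is $O(e^{-2kt})$ as $k\to+\infty$ vanishes on $[0,t]$ (see [13, Appendix 2]). The second function therefore gives
$$g_-(t,s)=g_+(t,s)+2\int_s^th(s'-s)g_+(t,s')\,ds'.$$
Inserting this into the first, we find that $g_+$ solves (8). By (21), $g_+(t,t)=v(t)$ and $g_+(t,0)=v(0)-\int_0^tv^2dt'$.

As long as $D\ne0$, let $G_t(s,s')$ be the kernel of $\mathcal H_t(1+\mathcal H_t)^{-1}$. Fredholm's formula and the symmetry $s\mapsto t-s$ give
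$$(\log D)'=G_t(t,t)=G_t(0,0)=g_+(t,0).$$
The right side is locally bounded on $[0,T)$, so $D$ cannot vanish there. The operator $1+\mathcal H_t$ is positive for small $t$, and it stays positive by continuity. ∎

*Proof of Theorem 1.* Lemma 1 gives the formulas and shows that $D>0$ on $[0,T_*)$. Suppose that $T_*<\infty$ and $D(T_*)\ne0$. Then $v(t)=g(t,t)$ is bounded on $[0,T_*)$, which contradicts Proposition 1. ∎

**Lemma 2.** *The operators $1+\mathcal H_t$ are positive definite for all $t>0$ if and only if $n_0$ extends analytically to $\operatorname{Re}k>0$ with $\operatorname{Re}n_0>0$.*

*Proof.* For large $c$ the form
$$Q(\varphi,\chi)=\int_0^\infty\varphi\bar\chi\,ds+\int_0^\infty\!\!\int_0^\infty h(|s-s'|)\varphi(s)\bar\chi(s')\,ds\,ds'$$
is continuous on $L^2(e^{2cs}ds)$. Compactly supported functions are dense in this space, and so is the span of the functions $e^{-2ks}$ with $\operatorname{Re}k>c$. A direct computation gives
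$$Q(e^{-2ks},e^{-2ls})=\frac{n_0(k)+\overline{n_0(l)}}{4(k+\bar l)}.$$
Thus $1+\mathcal H_t\ge0$ for all $t$ exactly when this kernel is positive semidefinite. By the Nevanlinna–Pick theorem, this holds exactly when $n_0$ has an extension with $\operatorname{Re}n_0\ge0$. The inequality is strict because $n_0\to1$.

It remains to exclude a null vector $\varphi$ of $1+\mathcal H_t$ when $Q\ge0$. All translates of $\varphi$ inside $[0,t+1]$ would then be null vectors of $1+\mathcal H_{t+1}$. They span an infinite-dimensional space, which is impossible because $\mathcal H_{t+1}$ is compact. ∎

## 4. The global solvability

In this section $m$ and $N$ are taken at $t=0$. Put $\Phi(-k^2)=kn_0(k)$. By the Herglotz theorem, a nonzero function $n_0$ that is real for $k>0$ has positive real part in the right half-plane exactly when $kn_0(k)$ has the form of the right side of (14) with $z=k^2$. Theorem 1 and Lemma 2 therefore show that $T_*=\infty$ is equivalent to the following condition.

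**(C)** *For large negative $\lambda$ one has $N(\lambda)=\Phi(f(\lambda))$, where $\Phi$ is analytic in $\mathbb C\setminus[0,\infty)$, positive on $(-\infty,0)$, and $\operatorname{Im}\Phi\le0$ in $\mathbb C_+$.*

To prove Theorem 2 we make (C) explicit. For $\lambda=\xi+i\eta$,
$$\operatorname{Im}f=16\eta\,(3\xi^2-\eta^2+\beta/4).$$
So in $\mathbb C_+$ the polynomial $f$ is real only on the hyperbola $\eta^2=3\xi^2+\beta/4$. The three roots of an equation $f=\text{const}$ sum to zero. Hence on this hyperbola
$$f(\lambda)=f(-2\xi)=(2a-8\xi)\,r(-2\xi).\tag{22}$$

**Case III.** Here $4b>9a^2$, so $r>0$ on $\mathbb R$. Also $3\xi^2+\beta/4>0$ for $\xi\le a/4$. This is clear if $\beta>0$, and if $a<0$ the expression is at least $(4b-9a^2)/16$. By (22), the set of $\lambda\in\mathbb C_+$ with $f(\lambda)\ge0$ is the single arc
$$S=\{\xi+i\sqrt{3\xi^2+\beta/4}:\ \xi\le a/4\}.$$
This arc ends inside $\mathbb C_+$, so $\mathbb C_+\setminus S$ is connected.

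Suppose that (C) holds. Then $N=\Phi\circ f$ on all of $\mathbb C_+\setminus S$. On the hyperbola with $\xi$ large and positive we have $f<0$, and hence $N>0$. But $\arg\kappa\to-\pi/3$ along this curve, and $N\sim4\kappa^3$ by (13), so $\operatorname{Re}N\to-\infty$. This contradiction proves (III).

**Reduction in cases I and II.** Now $\beta=-12d^2$. Case I means $-4d\le a\le2d$, and case II means $a>2d$. The polynomial $f$ increases on $(-\infty,-d]$, and
$$f(-d)=2(a-2d)^2(a+4d)=v_*^2\ge0.$$
So $f$ has exactly one root $\lambda_0$ in $(-\infty,-d]$. It is
$$\lambda_0=\tfrac14\big(a-\sqrt{9a^2-4b}\big)\ \text{ in case I},\qquad\lambda_0=-a/2\ \text{ in case II}.$$

The polynomial $f$ maps the domain
$$\Omega=\{\xi+i\eta:\ \xi<-\sqrt{d^2+\eta^2/3}\}$$
conformally onto $\mathbb C\setminus[v_*^2,\infty)$, and it maps $\Omega_+=\Omega\cap\mathbb C_+$ onto $\mathbb C_+$. Since $p<0$ on $(-\infty,\lambda_0)$, condition (C) is equivalent to the following pair of conditions:

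(i) $m$ is finite and negative on $(-\infty,\lambda_0)$;

(ii) $\operatorname{Im}N\le0$ in $\Omega_+$.

Condition (i) is equivalent to $L_N\ge\lambda_0$. Indeed, the zeros and poles of $m$ are the eigenvalues of $L_N$ and $L_D\ge L_N$, and $m(-\infty)=-\infty$.

**Case I.** We show that (i) implies (ii). We have $f=16(\lambda+a/2)(\lambda-\lambda_0)(\lambda-\lambda_1)$ with $\lambda_1$ real. In $\Omega_+$ the arguments of the three factors lie in $(0,\pi)$. Their sum is close to $3\pi$ near the far negative axis, and $f\in\mathbb C_+$. So the sum lies in $(2\pi,3\pi)$ throughout $\Omega_+$. By (15),
$$2\pi>\arg(\lambda+a/2)+\arg m\ge\arg(\lambda+a/2)+\arg(\lambda-\lambda_0)>2\pi-\arg(\lambda-\lambda_1)>\pi.$$
This gives (ii) and proves (I).

**Case II.** Put $\gamma=a/2-d>0$. Suppose first that $L_D\ge-d$ and $m+\gamma m'\le0$ on $(-\infty,-d)$. Then $m<0$ there, so (i) holds. For $\xi<-d$ and $\eta>0$, formula (10) gives
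$$\operatorname{Re}m(\lambda)\le m(\xi),\qquad0<\operatorname{Im}m(\lambda)\le\eta\,m'(\xi).$$
Therefore
$$\tfrac14\operatorname{Im}N=\eta\operatorname{Re}m+\gamma\operatorname{Im}m+(\xi+d)\operatorname{Im}m\le(\xi+d)\operatorname{Im}m<0,\tag{23}$$
and (ii) holds.

Conversely, assume (i) and (ii). The function $m$ tends to $+\infty$ on the left of a pole, so (i) excludes poles in $(-\infty,\lambda_0]$. On $(\lambda_0,-d)$ we have $p>0$, and a pole there would make $\operatorname{Im}N$ positive just above it. Hence $L_D\ge-d$.

Now (ii) gives $N'\le0$ on $(-\infty,-d)$. Both $m$ and $m'$ increase on this interval. For $\lambda<\xi<-d$ with $\xi>\lambda_0$ we obtain
$$m(\lambda)+(\xi+a/2)m'(\lambda)\le\tfrac14N'(\xi)\le0.$$
Letting $\xi\uparrow-d$ completes the proof of Theorem 2. ∎

**Remark 1.** Both alternatives occur for every $(a,b)$ in cases I and II. A sufficiently deep well in $u_0$ forces blow-up. In case I the criterion holds if $u_0\ge\min(a,0)$ everywhere and $u_0\ge0$ outside a sufficiently short interval. In case II it holds for $u_0=2(x+x_0)^{-2}$ with $x_0=\sqrt{2/a}$, since then $m(0-)=-1/x_0$ and $m'(0-)=x_0$.

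**Remark 2.** Let $b=3a^2$, $a>0$ and $\int(1+x)|u_0|\,dx<\infty$. The Jost solution is continuous up to $\lambda=0$, where it tends to $1$ as $x\to\infty$. By Fatou's lemma $m'(0-)=\infty$, so the criterion (II) fails. Thus for $b=3a^2$ and rapidly decreasing data, the solution is global if and only if $a=0$ and $L_N\ge0$.

## 5. The blow-up

We prove Theorem 3. After the substitution $s\mapsto ts$, the determinant $D(t)$ is that of the kernel $t\,h(t|s-s'|)$ on $[0,1]$. So $D$ is analytic near $T_*$. If $j\ge1$ is the order of its zero, Theorem 1 gives $v^2=j\tau^{-2}+O(1)$. Since $v$ is continuous, this and (5) yield
$$v=c\tau^{-1}+O(\tau),\qquad\|u\|^2=c^2\tau^{-1}+O(1),\qquad c=\pm\sqrt j.\tag{24}$$

Put $W_\tau(y)=\tau^{2/3}u(\tau^{1/3}y,T_*-\tau)$. Then
$$\|W_\tau\|^2\to c^2,\qquad E(W_\tau)=\tau^{5/3}E(u)\to0.\tag{25}$$
Because $\|W\|_{L^3}^3\le C\|W'\|^{1/2}\|W\|^{5/2}$, the family $W_\tau$, $0<\tau\le T_*$, is bounded in $H^1$. Its Weyl functions are
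$$m_\tau(\lambda)=\tau^{1/3}m(\tau^{-2/3}\lambda,T_*-\tau).$$

Let $W$ be a weak limit along a sequence $\tau\to0$, and write its Weyl function as
$$m_W(-\kappa^2)=-\kappa M(4\kappa^3).$$
The function $M(z)$ is meromorphic in the sector $|\arg z|<3\pi/2$ of the logarithmic surface. By (12), $M\to1$ as $z\to\infty$ with $|\arg z|\le\pi$.

*The function $M$ is single-valued.* Fix $\kappa$ with $\arg\kappa=\pm\pi/3$. For $1\le s\le T_*/\tau$ set
$$Y_\tau(s)=-\kappa^{-1}\tau^{1/3}m(-\tau^{-2/3}\kappa^2,T_*-s\tau)=-\frac{m_{s\tau}(-s^{2/3}\kappa^2)}{s^{1/3}\kappa}.$$
By (12), $|Y_\tau(s)-1|\le C_\kappa s^{-2/3}$. By (6) and (24),
$$Y_\tau'=4\kappa^3(1-Y_\tau^2)+2cY_\tau/s+o(1)$$
locally uniformly in $s$. A subsequence therefore converges to a function $Y$ whose value at $s=1$ is $M(4\kappa^3)$. In the variable $z=4\kappa^3s<0$ it satisfies
$$\frac{dY}{dz}=1-Y^2+\frac{2c}{z}Y,\qquad Y\to1\ \text{ as }z\to-\infty.\tag{26}$$

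Problem (26) has at most one solution. Indeed, the difference $\Delta$ of two solutions satisfies $\Delta'=(-2+o(1))\Delta$, so it grows as $z\to-\infty$ unless it vanishes. Hence $M$ coincides with the same solution on both rays $\arg z=\pm\pi$. It follows that $M$ is single-valued and meromorphic in $\mathbb C\setminus\{0\}$ and solves the differential equation in (26).

*The function $M$ has no poles in $\mathbb C\setminus\{0\}$.* The differential equation forces $M\sim(z-z_0)^{-1}$ at a pole. The poles of $m_W$ are real, so $z_0>0$. Then $m_W$ tends to $-\infty$ on the left of the corresponding pole, which contradicts $m_W'>0$.

By (10) we now have $m_W=O(1/\lambda)$ as $\lambda\to0$ with $|\arg\kappa|\le\pi/3$. So $M=O(1/z)$ at the origin, and Liouville's theorem gives $M=1+c'/z$. Substitution into (26) yields $c'=c$ and $c^2=-c$. Since $c\ne0$,
$$c=-1,\qquad m_W=-\kappa+\frac1{4\kappa^2}.$$

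This is the Weyl function of $U$, whose Weyl solution is
$$e^{-\kappa y}\Big(1+\frac{3y^2\kappa^{-1}+3y\kappa^{-2}}{y^3+12}\Big).$$
Hence $W=U$, and the whole family $W_\tau$ converges weakly to $U$.

Applying (5) to the solution (9) gives $\|U\|=1$ and $E(U)=0$. The first limit in (25) now gives strong convergence in $L^2$, and hence in $L^3$. The second gives $\|W_\tau'\|\to\|U'\|$, so the convergence is strong in $H^1$. ∎

## 6. The behaviour at large times

We prove Theorem 4. Since $T_*=\infty$, we are in case I or II, and $u(\cdot,t)$ satisfies the criterion of Theorem 2 for every $t$. The idea is to move the origin of the spectral parameter to the point $f=v_*^2$.

**Step 1. A real solution at the threshold.** We claim that for some $t_0$ the equation
$$Z_t=Z^2-2vZ+v_*^2\tag{27}$$
has a real solution on $[t_0,\infty)$. If $v_*=0$, take $Z=0$.

In case II take $Z(t)=N(-d-0,t)\le0$. For $-d-1<\lambda<-d$ we have $m(-d-1,t)\le m(\lambda,t)<0$. So we may pass to the limit in the integrated form of (17).

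In case I with $v_*>0$ we have $d>0$ and $p(-d)<0$. Suppose that $-d$ is a Dirichlet eigenvalue at some moment. Then $w=1/m$ vanishes there, with $w_\lambda<0$ and, by (6), $w_t=-p>0$. So the eigenvalue crosses $-d$ transversally from left to right. Initially there are finitely many eigenvalues below $-d$, so there are finitely many such moments. After the last one take $Z=N(-d,t)$.

Now define $k$ by $k^2=v_*^2-f(\lambda)$ with $k\sim4\kappa^3$, and put
$$\tilde v=v-Z,\qquad\tilde n=\frac{N-Z}{k},\qquad\rho=\frac{\tilde n-1}{\tilde n+1}.$$
By (13), (17) and (27), the pair $(\tilde v,\tilde n)$ is admissible on every half-line $[t,\infty)$ with $t\ge t_0$. In particular (19) holds with $\tilde v$ in place of $v$. By Lemmas 1 and 2, $|\rho|<1$ for $\operatorname{Re}k>0$. This half-plane corresponds to $\lambda\in\Omega$, so $\rho$ continues analytically across the imaginary axis, except possibly at $k=0$.

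**Step 2. The function $\tilde v$ belongs to $L^2$.** We use the Szegő sum rule argument (cf. [12]). First we check that
$$\ell(\omega)=-\log(1-|\rho(t_0,i\omega)|^2)$$
is integrable on $\mathbb R$. It is $O(\omega^{-2})$ at infinity. By analyticity it has at worst logarithmic singularities at points $\omega\ne0$. If $d>0$, the same holds at $\omega=0$, because $\lambda$ is analytic in $k$ there and $m$ is meromorphic near $-d$.

If $d=0$, then $a\ge0$ and (23) holds, with $\gamma=0$ when $a=0$. On $\partial\Omega$ near the origin, (23) and (10) give $|\operatorname{Im}N|\ge c|\lambda|^2$, and (16) shows that $N$ is bounded. Since $\omega^2=16|\lambda|^3$ there,
$$1-|\rho|^2=\frac{4|\omega\operatorname{Im}N|}{|N-Z+i\omega|^2}\ge c|\omega|^{7/3}.$$
So $\ell\in L^1$ in all cases.

For fixed $t$ the function $F(k)=\int_{t_0}^t\tilde v\rho\,dt'$ is bounded and analytic in $\operatorname{Re}k>0$. By (18), $2kF(k)\to\int_{t_0}^t\tilde v^2dt'$ as $k\to+\infty$. On the imaginary axis (19) gives
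$$\partial_t\log(1-|\rho|^2)=2\tilde v\operatorname{Re}\rho,$$
so $2\operatorname{Re}F(i\omega)\le\ell(\omega)$. The Poisson formula now yields
$$\int_{t_0}^t\tilde v^2dt'\le\frac1\pi\int_{\mathbb R}\ell\,d\omega\qquad\text{for all }t.$$
Thus $\varepsilon(t):=\|\tilde v\|_{L^2(t,\infty)}$ tends to zero.

**Step 3. Convergence of $Z$.** Let $v_*>0$. Equation (27) reads $Z_t=v_*^2-Z^2-2\tilde vZ$. Since $Z$ increases at each of its zeros, it eventually has a constant sign $\sigma$. Writing $Z=\sigma v_*e^\vartheta$, we get
$$\vartheta_t=-2\sigma v_*\sinh\vartheta-2\tilde v.$$
The function $V=\cosh\vartheta+\sigma\varepsilon^2/v_*$ therefore satisfies
$$-\sigma V_t\ge v_*\sinh^2\vartheta.$$

If $\sigma=1$, then $V$ is positive and decreasing. If $\sigma=-1$, then $V$ is increasing and $V\le1$, because otherwise $V_t\ge v_*(V^2-1)$ would force blow-up in finite time. In both cases $V$ converges and $\sinh\vartheta\in L^2$. Hence $Z\to\sigma v_*$ and $Z-\sigma v_*\in L^2$.

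**Step 4. The function $\tilde v$ tends to zero.** For $k>0$ we have $-1<\rho<1$, so (19) gives
$$\rho(t,k)=\int_t^\infty e^{-2k(t'-t)}\tilde v\,(1-\rho^2)\,dt',\qquad|\rho(t,k)|\le\varepsilon(t)k^{-1/2}.\tag{28}$$
As $Z$ is bounded, it follows that $|m(\lambda,t)|\le C|\lambda|^{1/2}$ for large negative $\lambda$, uniformly for large $t$. By (i) and (16), $\tilde n$ is then bounded for $|k|\ge k_0$, $|\arg k|\le\pi$. Neither $k_0$ nor the bound depends on $t$.

Apply the two-constants theorem in the domains $R/2<|k|<2R$, $0<\pm\arg k<\pi$, using (28) on the real side. For a fixed $\delta\in(0,1/2)$ this gives
$$|\tilde n-1|\le C\varepsilon(t)^{2\delta}|k|^{-\delta}\qquad\text{for }|k|\ge2k_0,\ |\arg k|\le3\pi/4.$$

Let $h$ be the function (7) built from $\tilde n(t,\cdot)$. Then $|h(s)|\le C\varepsilon^{2\delta}s^{\delta-1}$ on $(0,1]$. In the norm $\sup s^{1-\delta}|g(s)|$, both $h$ and the operator $\mathcal H_1$ are $O(\varepsilon^{2\delta})$. Lemma 1 and (8) give, for large $t$,
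$$|\tilde v(t+1)|=|g(1,1)|\le C\varepsilon(t)^{2\delta}\to0.$$
Hence $v\to\sigma v_*$ and $v-\sigma v_*\in L^2$.

**Step 5. The sign.** In case II we have $Z\le0$, so $\sigma=-1$.

In case I with $v_*>0$ we have $\lambda_0<-d$ and $p(\lambda_0)<0$. By (i), $N_0(t)=N(\lambda_0,t)$ is finite and nonnegative. By (17) and (28),
$$N_0'=N_0(N_0-2v),\qquad N_0=Z+v_*\tilde n(t,v_*)\to(1+\sigma)v_*.$$
If $\lambda_0$ is an eigenvalue of $L_N$, then $N_0(0)=0$. Hence $N_0\equiv0$ and $\sigma=-1$. Otherwise $N_0>0$. Then $\sigma=-1$ would force $N_0$ both to grow exponentially and to tend to zero, so $\sigma=1$. ∎

**Remark 3.** A stationary solution of (1), (2) that tends to $2d$ at infinity satisfies $u_x^2=2(u-2d)^2(u+4d)$. So the limit $\sigma v_*$ is the boundary slope of such a solution. We do not prove that $u$ itself converges to it.

## 7. The local solvability

It remains to prove Proposition 1. We use a weight as in Kato's smoothing estimate [16].

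**The linear part.** Let $X=H_0^1$ with the norm
$$\|y\|_X^2=\int(\theta y_x^2+y^2)\,dx,\qquad\theta=1+e^{-x}.$$
Let $\mathcal A=\partial_x^3-6a\partial_x$ on the domain $\{y\in H^4:\ y(0)=y''(0)=(\mathcal Ay)(0)=0\}$. For $z=y'$ we have $z'(0)=0$ and $z''(0)=6az(0)$. Integration by parts gives
$$(\mathcal Ay,y)_X\le-\tfrac32\int e^{-x}z'^2dx+Cz(0)^2+C\|y\|_X^2\le C\|y\|_X^2.\tag{29}$$
The last step uses $z(0)^2=-\int(e^{-x}z^2)'dx$.

For large $s>0$ and $F\in X$, the equation $(s-\mathcal A)y=F$ is solvable. Indeed, solve it on the line by the Fourier transform, and add a combination of the two decaying exponentials $e^{\zeta_\pm x}$, where $\zeta_\pm\sim s^{1/3}e^{\pm2\pi i/3}$. Since $\zeta_+^2\ne\zeta_-^2$, we can arrange $y(0)=y''(0)=0$, and then $(\mathcal Ay)(0)=0$. By the Lumer–Phillips theorem, $\mathcal A$ generates a $C_0$-semigroup on $X$.

**The nonlinear part.** Let $J_\epsilon z$ be the average of the even extension of $z$ over $[x-\epsilon,x+\epsilon]$, and let $J_0z=z$. Put
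$$\mathcal N_\epsilon(u)=-6(u-a)J_\epsilon u_x,$$
so that (1) reads $u_t=\mathcal Au+\mathcal N_0(u)$. Let $u,\tilde u\in H^2$ equal $a$ at the origin, and put $y=u-\tilde u$. Then, uniformly in $\epsilon\ge0$,
$$|(\mathcal N_\epsilon(u)-\mathcal N_\epsilon(\tilde u),y)_X|\le C(1+\|u\|_{H^2}+\|\tilde u\|_{H^2})\|y\|_X^2.\tag{30}$$

The only term that needs an argument is $\int\chi z(J_\epsilon z)'dx$, where $\chi=\theta(u-a)$ and $z=y'$. The odd extension of $\chi$ is Lipschitz, and the term equals
$$\frac1{4\epsilon}\int_{\mathbb R}\big(\chi(x)-\chi(x+\epsilon)\big)z(x)z(x+\epsilon)\,dx.$$
For $\epsilon=0$ it equals $-\frac12\int\chi'z^2dx$. Both expressions are bounded by $\|\chi'\|_\infty\|z\|^2$.

**Uniqueness.** The difference $y$ of two solutions satisfies $y_t=\mathcal Ay+F$ with $F\in L^\infty_{\rm loc}X$. By this equation and (4), the mollifications of $y$ in time lie in the domain of $\mathcal A$. Apply (29) to them, pass to the limit and use (30). This gives
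$$\|y(t)\|_X\le\|y(0)\|_X\exp\Big(C\int_0^t(1+\|u\|_{H^2}+\|\tilde u\|_{H^2})\,dt'\Big).\tag{31}$$

**Regular data.** Call $u_0$ regular if $u_0\in H^4$, $u_0(0)=a$, $u_0''(0)=b$ and $u_0'''(0)=6au_0'(0)$. For $\epsilon>0$ consider $u_t=\mathcal Au+\mathcal N_\epsilon(u)$. This is a semilinear equation for $u-u_0\in X$ with a polynomial nonlinearity. By [17, Section 6.1] it has a classical solution, which continues as long as its $H^1$ norm is bounded.

These solutions also satisfy (31). Applied to time translates, (31) bounds $\|u_t\|_X$ in terms of $\int\|u\|_{H^2}dt$. In turn, the equation bounds $\|u\|_{H^4}$ by a polynomial in $\|u_t\|_X+\|u\|_{H^1}$. So $\|u\|_{H^4}+\|u_t\|_X$ is bounded uniformly in $\epsilon$ on an interval that depends only on $\|u_0\|_{H^4}$.

Since $\|(J_\epsilon-1)u_x\|_{H^1}\le C\epsilon^{1/2}\|u\|_{H^3}$, estimates (29) and (30) show that these solutions converge in $C_tH^1$ as $\epsilon\to0$. The limit solves (1)–(3), has $u\in L^\infty H^4$ and $u_t\in L^\infty X$, and is regular at each time. By (31) for time translates, it remains regular as long as its $H^2$ norm is bounded.

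**Integrals of motion.** For a regular solution $u_t=P_x$, and $P=\beta$, $P_x=0$ at $x=0$. The function $R=u_x^2-2u^3-2uP$ satisfies $R_x=-2uP_x$ and $R|_{x=0}=v^2-f(0)$. Hence
$$\frac d{dt}\|u\|^2=v^2-f(0),\qquad\frac d{dt}E=-2\int PP_x\,dx=\beta^2,$$
which is (5). Next put
$$K(u)=\int(u_{xx}^2+10uu_x^2+5u^4+2\beta u^2)\,dx+2bv.$$
If $u$ and $\tilde u$ are the values of the solution at two times, the increment of $\|u_{xx}\|^2+2bv$ equals $-\int(u+\tilde u)_{xxx}(u-\tilde u)_x\,dx$. So $K$ is Lipschitz in $t$, and
$$\frac{dK}{dt}=\int P_x(2P_{xx}+2R-4uP+4\beta u)\,dx=\int\big(P_x^2+2(P-\beta)R\big)_x\,dx=0.$$
The laws for $E$ and $K$ are corrected forms of the second and third integrals listed in [3].

**General data.** By the Gagliardo–Nirenberg inequalities, upper bounds for $\|u\|$, $E$ and $K$ give a bound for $\|u\|_{H^2}$, and hence for $v$. The first identity in (5) thus becomes a closed integral inequality for $\|u\|^2$. So a regular solution exists and is bounded in $H^2$ on an interval that depends only on $\|u_0\|_{H^2}$.

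Regular data are dense in $\{u_0\in H^2:u_0(0)=a\}$. By (31), the corresponding solutions converge in $C_tH^1$, and by interpolation their boundary slopes converge uniformly. The limit is a solution that satisfies (5) and $K(u(t))\le K(u_0)$. By uniqueness and restarting, these relations hold on the whole maximal interval.

Finally, suppose that $T_*<\infty$ and $\int_0^{T_*}v^2dt<\infty$. Then $\|u\|_{H^2}$ stays bounded, so the solution extends beyond $T_*$. This contradiction completes the proof. ∎
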